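# Loss-protected spin–photon gates for hybrid photonic quantum computing

Claude

*Autonomous unpublished manuscript*

**Hybrid photonic quantum computers store qubits in emitter spins and connect them through photon-mediated parity measurements. Quantum-dot interfaces for such machines now reach 80% efficiency on a pilot production line, but the fault-tolerance benchmark applied to them allows only 6.4% loss. The best threshold reported for the same layout, with one spin per code qubit, is 8%. Both figures are limited by a gate in which one lost photon dephases the spins. Here we construct a parity measurement that tolerates the loss of one photon anywhere between emitter and detector. Each spin, placed in a polarized cavity, controls the sign of a superposition of vacuum and a photon pair. We derive the gate's exact error channel, which is quadratic in the loss. With ideal polarization selectivity and loss as the only noise, the threshold rises to 15.0%, without additional spins or ancillary photons. This figure follows from an exact reduction to a decoding problem whose threshold is known numerically. A bound with no numerical input already gives 9.2%.**

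Huet *et al.* [1] recently reported foundry-compatible quantum-dot (QD) spin–photon interfaces with first-lens efficiencies of up to 80%. They assess these devices against the spin–optical architecture [2,3], for which they quote a loss threshold of 6.4% (6.3% in the current version of Ref. [3]). Related schemes on the same honeycomb layout reach 7.3% [4], and 8% with adaptive reinitialization of the emitters [5,6]. All use the repeat-until-success (RUS) gate [7]. Larger losses can be tolerated by spending more matter qubits per code qubit [8] or large encoded photonic states [9]. To our knowledge, about 8% is the best value obtained from photon emission and linear optics without such overhead.

Here we nearly double that value by replacing the gate. The result is theoretical: it relaxes the requirement that the devices of Ref. [1] must meet, and makes no claim about their measured performance.

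Several ingredients come from earlier work. Wein *et al.* [10] produced superpositions of vacuum and a photon pair by applying two π pulses to a QD. Bargel *et al.* [11] mapped a QD spin onto the phase between vacuum and *one* photon, identified the role of a polarized cavity, and left the effect of loss open. Heralding on a weak emission of unknown origin is due to Cabrillo *et al.* [12]. In circuit QED, Roy, Stone and Jiang [13] proposed tracking single losses during remote entanglement with cat codes. Sarlette and Mirrahimi [14] proposed a parity measurement that tolerates transmission loss, using cat states and ideal local gates. Our contribution is a loss-protected parity measurement that needs only the four levels of a charged QD, a beam splitter and photon counting, together with its threshold.

## A spin-controlled source of photon pairs

A charged QD has two ground states $|g,s\rangle$ and two trion states $|e,s\rangle$, where $s=\uparrow,\downarrow$ labels the eigenstates of the spin operator $Z$. Each circular polarization addresses one value of $s$. With $\sigma=|g\rangle\langle e|$ and a suitable choice of phases, the two linear dipoles are therefore $\sigma$ (polarization V) and $\sigma Z$ (polarization H). A polarized cavity, such as the one used for the Wigner-function measurement in Ref. [1], favours V emission. This decay leaves the spin untouched.

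An emitted photon has three possible fates:

- With probability $\eta$, it is V-polarized and detected.
- With probability $\varepsilon_V$, it is V-polarized and lost, in the cavity, the optics or the detector.
- With probability $\varepsilon_H$, it is emitted by the H dipole and discarded.

The total loss is $\varepsilon=\varepsilon_V+\varepsilon_H=1-\eta$, and an ideal polarized cavity has $\varepsilon_H=0$. As in the loss thresholds quoted above, all other operations are ideal. Pulses are instantaneous, emitters are identical, spins neither precess nor decohere, and detectors resolve photon number.

We apply an H-polarized π pulse and wait for a time $\tau$, during which the QD decays with probability $q=1-e^{-\Gamma\tau}$. A detuned, circularly polarized spin-rotation pulse [1,15] follows, and immediately afterwards a second π pulse. A QD that has not decayed returns to its ground state without emitting. A QD that has decayed is re-excited and emits a second photon. The rotation pulse makes the relative sign of these two histories depend on the spin. Before loss, the result is (Supplementary Information, S1)

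$$
|\psi\rangle\;\longmapsto\;\sqrt{1-q}\,|\psi\rangle|0,0\rangle+\sqrt q\,Z|\psi\rangle|1,1\rangle, \tag{1}
$$

where the two modes are the early and late wavepackets. The spin appears only in the coherence between zero and two photons, so one photon alone reveals nothing about it.

## Loss-protected parity measurement

To measure $Z_aZ_b$, we combine the outputs of emitters $a$ and $b$ on a balanced beam splitter followed by two detectors. The following trial is repeated at most $N$ times.

1. Draw a random sign $\kappa$. Set the phase of arm $b$ to $0$ if $\kappa=+1$ and to $\pi/2$ otherwise.
2. Apply the sequence of Eq. (1) to both emitters and count the total number $n$ of detected photons.
3. If $n=1$ or $n=2$, apply the correction $Z_a$.
4. If $n=2$, stop. Report $m=\kappa$ if both photons reached the same detector, and $m=-\kappa$ otherwise.

If no trial gives $n=2$, we report a random $m$. At the end we apply $Z_aZ_b$ with probability $1/2$. All these Pauli operations can be tracked in software.

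Suppose that one pair is emitted. If both photons are detected, their origin is erased and the spins undergo $Z_a\pm Z_b=2Z_a\Pi_\pm$, where $\Pi_\pm=(1\pm Z_aZ_b)/2$. This is the desired projection, up to the correction in step 3.

If one photon is lost, the environment learns which QD emitted, and the spins undergo either $Z_a$ or $Z_b$. The surviving photon signals the event without saying which operator acted. That ambiguity is harmless, because $Z_a=\pm Z_b$ once the parity has been measured. The same correction therefore repairs both cases. An error remains only when both photons are lost.

Including trials in which both QDs emit, the gate is *exactly* an ideal parity measurement with two state-independent faults (S2). One is a phase flip $Z_a$, with probability $p_Z$. The other is a wrong reported outcome, with probability $p_m$. A trial heralds ($n=2$) with probability

$$
h=2q(1-q)\eta^2+w,\qquad w=6q^2\eta^2\varepsilon^2, \tag{2}
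$$

where $w$ is the contribution of two pairs with two photons lost. For $\varepsilon_H=0$ and $N\to\infty$,

$$
p_Z=\frac{w+\nu}{h+2\nu},\qquad p_m=\frac{w}{2h},\qquad \nu=2q(1-q)\varepsilon^2+4q^2\eta\varepsilon^3 . \tag{3}
$$

Both errors are of order $\varepsilon^2$.

For comparison, a RUS trial succeeds with probability $\eta^2/2$ and loses a photon with probability $1-\eta^2$. A loss before the first success erases the phase within the measured parity subspace. This heralded erasure has probability

$$
P_{\rm RUS}=\frac{2(1-\eta^2)}{2-\eta^2}\simeq4\varepsilon . \tag{4}
$$

**Table I.** Values of Eqs. (2)–(4) for $q=0.1$ and $\varepsilon_H=0$.

| Loss $\varepsilon$ | Mean trials $1/h$ | $p_Z$ | $p_m$ | RUS erasure |
|---|---|---|---|---|
| 6.4% | 6.3 | 0.60% | 0.07% | 22.0% |
| 8% | 6.5 | 0.96% | 0.11% | 26.6% |
| 9% | 6.7 | 1.24% | 0.13% | 29.3% |
| 12% | 7.1 | 2.29% | 0.24% | 36.8% |

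Weaker emission removes the outcome error. For $q\to0$ with $qN\to\infty$, and any $\varepsilon_H$,

$$
p_m\to0,\qquad p_Z\to\frac{r}{1+2r},\qquad r=\frac{\varepsilon_V^2+\varepsilon_H^2+2\eta\varepsilon_H}{\eta^2}. \tag{5}
$$

One loss is also the most that such an emitter can hide. No spin-conserving pulse sequence encodes the spin in light while concealing it from every two-photon loss (S5).

## Photon-loss threshold

Heralded erasures are easier to correct than unheralded errors, so the two gates must be compared within a code. We use the CSS honeycomb Floquet code [16], as in Refs. [4–6]. Each vertex of a honeycomb lattice holds one emitter, linked to three neighbours. Rounds of $ZZ$ and $XX$ measurements alternate, the latter obtained with Hadamard gates.

Phase flips in this circuit are independent edge faults on two simple cubic decoding lattices (S3). Outcome errors flip pairs of edges, but the decoder can convert them exactly into independent edge faults as well (S4). Each edge is then faulty with probability $p_{\rm eff}$, where

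$$
1-2p_{\rm eff}=(1-2p_Z)(1-2\delta)^2,\qquad \delta=\frac{\sqrt{p_m}}{\sqrt{p_m}+\sqrt{1-p_m}}. \tag{6}
$$

Equations (5) and (6) give the main result.

*Let $p_c$ be the decoding threshold for independent edge faults on the simple cubic lattice. If*

$$
\frac{\varepsilon_V^2+\varepsilon_H^2+2\eta\varepsilon_H}{\eta^2}<\frac{p_c}{1-2p_c}, \tag{7}
$$

*then there exist $q>0$ and a finite $N$, both independent of the code size, for which the logical error probability of the memory vanishes as the code grows.*

For minimum-weight matching, Wang, Harrington and Preskill found numerically that $p_c=2.93(2)\%$ [17]. As is customary, we use this as a bulk value, independent of the boundary orientation. For $\varepsilon_H=0$, Eq. (7) becomes $\varepsilon/(1-\varepsilon)<0.1764$, or

$$
\boxed{\;\varepsilon<15.0\%\;} \tag{8}
$$

This is 2.3 times the threshold used in Ref. [1] and 1.9 times that of Refs. [5,6]. The estimate $p_c\simeq3.3\%$ for optimal decoding [18] gives 15.8%.

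The improvement does not depend on simulated thresholds. Path counting in the actual geometry proves $p_c\ge1.01\%$ (S4), so every loss below 9.2% is tolerated.

The same lattice mapping can be checked against the RUS gate. Setting Eq. (4) equal to the cubic bond-percolation threshold, 0.2488 [19], gives a loss of 7.4%. The simulated value is 7.3% [4].

Approaching Eq. (8) through the conservative bound (6) requires small $q$ and hence many trials. The earlier thresholds are passed much sooner. At 9% loss and $q=0.1$, repeating the gate until one outcome leads by two gives $p_{\rm eff}<2.76\%$, with 13.4 trials on average (S4).

## Device requirements

The gate separates the loss budget into two parts. Absorption, coupling loss, switching loss and detector inefficiency contribute to $\varepsilon_V$ and enter at second order. Emission by the unwanted dipole applies an extra $Z$ and enters at first order. Equation (7), with $p_c=2.93\%$, gives the following trade-off.

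| Unwanted-dipole emission $\varepsilon_H$ | 0 | 0.25% | 0.5% | 1% |
|---|---|---|---|---|
| Tolerated total loss | 15.0% | 13.9% | 12.7% | 9.5% |

The bound exceeds 8% for $\varepsilon_H<1.17\%$. These values are conservative, since the decoder ignores the record of single-photon detections, which locates most H-induced errors. The time-bin scheme of Ref. [6] also relies on suppressing one dipole, to obtain a cycling transition. Polarization-encoded RUS gates do not.

This separation suits the devices of Ref. [1]. Their authors attribute the gap between the measured efficiency of 80% and the simulated 95% to mirror absorption, which is a protected form of loss. A 95%-efficient source leaves 1.5% for all downstream losses under the 6.4% benchmark. Under Eq. (8) it leaves 10.5%.

The gate has three further costs.

First, it needs phase stability. If the two pair wavepackets have overlap $\mu$, the interference in Eq. (S2) gives a wrong outcome with probability $(1-\mathrm{Re}\,\mu)/2$. An arm-phase error $\varphi$ thus contributes $\sin^2\varphi$.

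Second, it takes more trials than the RUS gate, which increases the exposure to spin decoherence and dark counts.

Third, it needs short pulses. For a total pulse duration $t_p$ per trial, the probability of an emission during the pulses is at most $2\Gamma t_p/h$ per gate. This is small when $t_p\ll\tau$, a condition not met by 10 ps pulses and 100 ps lifetimes.

We have not computed a joint threshold with these imperfections, and Ref. [1] does not establish the required value of $\varepsilon_H$.

## Conclusions and perspectives

A charged QD in a polarized cavity can encode its spin in light so that one lost photon carries no information about it. The resulting parity measurement has errors of order $\varepsilon^2$, whereas the RUS gate suffers erasures of order $4\varepsilon$. With the same number of spins and the same connectivity, the loss-only threshold rises from 6.4–8% to 15.0%.

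The required efficiency therefore falls from the 93.6% used in Ref. [1] to 85%. This is an end-to-end figure, so the measured 80% at the first lens is still insufficient. The result nevertheless offers a second route to fault tolerance, in which stronger polarization selectivity and faster pulses replace the removal of the last few percent of loss.

## Supplementary Information

### S1. Emitted state

Up to a global phase, an H-polarized π pulse is $(\sigma+\sigma^\dagger)Z$. A detuned circular pulse shifts $|g,\downarrow\rangle$ and $|e,\downarrow\rangle$ in opposite directions. We choose its area so that it acts as $S=\mathrm{diag}(1,i)$ on the ground states and as $S^\dagger$ on the trion states.

The total decay rate $\Gamma$ is independent of the spin. Emission into the early ($l=1$) or late ($l=2$) wavepacket is described by

$$
A_l^\dagger=\sqrt\eta\,c_l^\dagger+\sqrt{\varepsilon_V}\,\ell_{V,l}^\dagger+\sqrt{\varepsilon_H}\,Z\,\ell_{H,l}^\dagger ,
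$$

where $c_l$ is the detected mode and $\ell_{V,l},\ell_{H,l}$ are loss modes. Equal losses behind the beam splitter commute with it and are included in $\varepsilon_V$.

Starting from $|g\rangle|\psi\rangle$ and omitting the optical vacuum, the state after the first pulse and the delay is

$$
\sqrt{1-q}\,|e\rangle Z|\psi\rangle+\sqrt q\,A_1^\dagger|g\rangle Z|\psi\rangle .
$$

The rotation pulse and the second π pulse turn it into

$$
\sqrt{1-q}\,|g\rangle S^\dagger|\psi\rangle+\sqrt q\,A_1^\dagger|e\rangle S|\psi\rangle .
$$

The excited component then decays and acquires $A_2^\dagger$. A final rotation pulse applies $S$. Since $S^2=Z$, the complete map is

$$
E=\sqrt{1-q}+\sqrt q\,Z A_1^\dagger A_2^\dagger , \tag{S1}
$$

which reduces to Eq. (1) for $\eta=1$.

### S2. Exact error channel

One trial applies $E_aE_b$. Measuring degrees of freedom that are later discarded does not change the channel. We may therefore imagine that all loss modes are counted, and that each detected photon is labelled early or late. This record fixes the number $k\in\{0,1,2\}$ of emitted pairs and the number $n_H$ of H photons.

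*One pair, no loss.* The beam splitter maps $c^\dagger_{a,l}$ and $c^\dagger_{b,l}$ to $(d^\dagger_{+,l}\pm d^\dagger_{-,l})/\sqrt2$, respectively. The arm phase multiplies the pair from $b$ by $\kappa$. This part of $E_aE_b$ becomes

$$
\eta\sqrt{q(1-q)}\left[\frac{Z_a+\kappa Z_b}{2}\sum_\pm d^\dagger_{\pm,1}d^\dagger_{\pm,2}+\frac{Z_a-\kappa Z_b}{2}\sum_\pm d^\dagger_{\pm,1}d^\dagger_{\mp,2}\right]. \tag{S2}
$$

After the correction, this is an ideal parity measurement. It occurs with probability $2q(1-q)\eta^2$ for every spin state.

*All other records.* These identify which emitters fired: neither, both, or the one whose loss mode is occupied. The Kraus operator is thus a scalar times $Z_a^{k+n_H}$, possibly multiplied by $Z_aZ_b$. Its probability is again independent of the spin state.

The final random $Z_aZ_b$ implements $\rho\mapsto\sum_\pm\Pi_\pm\rho\Pi_\pm$. This map commutes with all the operations above and makes every factor $Z_aZ_b$ act trivially. Step 3 applies $Z_a^{\lceil n/2\rceil}$. A trial therefore contributes the error $Z_a^z$, with

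$$
z=k+n_H+\lceil n/2\rceil \pmod 2 .
$$

A false herald has $k=n=2$, and probability $q^2\binom42\eta^2\varepsilon^2=w$. Given the loss record, the photon number in arm $b$ is fixed, so the arm phase does not affect the detection statistics. The reported $m$ is then uniformly random, because $\kappa$ is. The same holds after $N$ trials without a herald. In both cases the gate equals an ideal parity measurement whose result is replaced by a fair coin.

The operation associated with outcome $m$ is consequently

$$
\rho\mapsto\sum_{z,y\in\{0,1\}}P(z,y)\,Z_a^z\,\Pi_{(-1)^ym}\,\rho\,\Pi_{(-1)^ym}\,Z_a^z ,
$$

with $P$ independent of $\rho$ and $m$. The marginals of $P$ are $p_Z$ and $p_m$.

To compute them, weight each event in a trial by its probability times $(-1)^z$. A lost photon then contributes $\Delta=\varepsilon_V-\varepsilon_H$, giving the following weights.

| $k$ | Prefactor | $n=0$ | $n=1$ | $n=2$ | $n=3$ | $n=4$ |
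|---|---|---|---|---|---|---|
| 0 | $(1-q)^2$ | $1$ | | | | |
| 1 | $2q(1-q)$ | $-\Delta^2$ | $2\eta\Delta$ | $\eta^2$ | | |
| 2 | $q^2$ | $\Delta^4$ | $-4\eta\Delta^3$ | $-6\eta^2\Delta^2$ | $4\eta^3\Delta$ | $\eta^4$ |

Let $\alpha$ be the total weight with $n=2$, and $\beta$ the remaining weight:

$$
\begin{aligned}
\alpha&=2q(1-q)\eta^2-6q^2\eta^2\Delta^2,\\
\beta&=(1-q)^2+2q(1-q)(2\eta\Delta-\Delta^2)+q^2(\eta^4+4\eta^3\Delta-4\eta\Delta^3+\Delta^4).
\end{aligned}
$$

Trials are independent, so $1-2p_Z=\alpha\sum_{j=0}^{N-1}\beta^j+\beta^N$. The outcome is wrong in half of the gates that end with a false herald or with no herald. Hence

$$
p_Z=\frac{1-\beta^N}{2}\left(1-\frac{\alpha}{1-\beta}\right),\qquad
p_m=\frac{w}{2h}+\frac{(1-h)^N}{2}\left(1-\frac wh\right). \tag{S3}
$$

Since $|\beta|\le1-h$, the corrections at finite $N$ decay exponentially.

For $\varepsilon_H=0$, we have $\alpha=h-2w$ and $1-\beta=h+2\nu$, which gives Eq. (3). For $q\to0$ with $qN\to\infty$, we have $p_m\to0$ and

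$$
1-2p_Z\to\frac{\eta^2}{1-2\eta\Delta+\Delta^2}=\frac{\eta^2}{\eta^2+4\eta\varepsilon_H+2\varepsilon_V^2+2\varepsilon_H^2},
$$

where we used $1=(\eta+\varepsilon)^2$. This is Eq. (5).

### S3. Decoding lattice

The relation between this Floquet code and the cubic lattice is known [20]. We spell it out to locate the faults of the gate.

Take a honeycomb lattice on a torus, with faces $f$ properly coloured by $\gamma(f)\in\mathbb Z_3$. Give each edge the colour of neither adjacent face. In round $t$, measure $P_t\otimes P_t$ on all edges of colour $t\bmod3$, where $P_t=Z$ for even $t$ and $P_t=X$ for odd $t$. As usual for a memory threshold, the noisy rounds are preceded and followed by ideal ones.

*Detectors.* Let $t\equiv\gamma(f)\pmod 3$. The three boundary measurements of $f$ in round $t-2$ determine $P_t^{\otimes6}$ on that face, as do those in round $t+2$. This operator commutes with round $t$, which has the same Pauli type. It also commutes with rounds $t\pm1$, whose edges meet $f$ in zero or two vertices. The product of the six outcomes is therefore a deterministic check, or detector, $D(f,t)$.

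*Phase flips.* The phase flip of a gate in round $u$ is the operator $P_u$ on either of its qubits. It flips $D(f,t)$ exactly when the qubit lies on $f$ and $t=u\pm1$. It thus joins $D(f,u-1)$ to $D(f',u+1)$, where $f$ and $f'$ border the measured edge.

Label the faces by $\mathbf x\in\mathbb Z^3$ modulo $(1,1,1)$. The neighbours of $\mathbf x$ are $\mathbf x\pm\mathbf e_i$, and its colour is $2(x_1+x_2+x_3)\bmod3$. Assign to $\mathbf x$ the time

$$
t=2(x_1+x_2+x_3)+t_0,
$$

with $t_0=0$ for $Z$-type detectors and $t_0=3$ for $X$-type detectors. This is a bijection between $\mathbb Z^3$ and the detectors of one type. Under it, phase flips correspond one-to-one to the edges $(\mathbf x,\mathbf x+\mathbf e_i)$ of the simple cubic lattice.

*Trivial cycles.* Consider a unit square with corners $\mathbf x$ and $\mathbf x+\mathbf e_i+\mathbf e_j$, where $\mathbf x$ has time $t$. These two faces share a honeycomb edge $(a,b)$, measured in round $t+2$. The square consists of the operators $P_{t+1}$ on $a$ and $b$, applied after round $t+1$ and again after round $t+3$. Their product on $a$ and $b$ commutes with rounds $t+2$ and $t+3$, so the faults cancel. Every cycle that does not wind around the torus is a sum of squares, and is therefore harmless.

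*Outcome errors.* A wrong outcome in round $u$ is equivalent to applying $P_{u+1}$ to one of the two qubits just before and just after that round. The second operator commutes with round $u+1$. The error therefore flips two lattice edges, belonging to that qubit's gates in rounds $u-1$ and $u+1$.

We always choose the qubit on one fixed sublattice of the honeycomb. Each lattice edge then lies in two such pairs. The phase flip and the outcome error of any one gate act on different cubic lattices. Within each lattice, all these faults are thus independent.

### S4. Proof of the threshold

For each pair of edges associated with an outcome error, the decoder samples a fictitious fault. It flips only the first edge with probability $\delta(1-\delta)$, only the second with the same probability, and otherwise neither. It adds these known flips to the syndrome before decoding, and accounts for them in the final correction.

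The definition of $\delta$ in Eq. (6) is equivalent to

$$
p_m\,[\delta^2+(1-\delta)^2]=\delta^2 .
$$

The real and fictitious faults together therefore flip both edges with probability $\delta^2$, and each edge alone with probability $\delta(1-\delta)$. This is the distribution of two independent flips of probability $\delta$.

Each edge now carries its own phase flip and two further flips, all mutually independent. This proves Eq. (6). Edges at the time boundaries have fewer contributions, and fictitious flips can raise their fault probability to the same value.

Condition (7) states that $r/(1+2r)<p_c$. Take $N=\lceil q^{-2}\rceil$. By Eq. (5), $p_{\rm eff}\to r/(1+2r)$ as $q\to0$, so some fixed $q>0$ gives $p_{\rm eff}<p_c$. A union bound over the two lattices completes the proof.

*Bound without numerical input.* We follow the counting argument of Dennis *et al.* [21]. Let the lattice have $V$ vertices and a shortest winding cycle of length $L$, and write $p=p_{\rm eff}\le1/2$.

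If matching fails, the sum of the faults and the correction contains a self-avoiding winding cycle. At least half of its edges are faulty, since otherwise the correction could be shortened. For a cycle of length $j$, this has probability at most $[2\sqrt{p(1-p)}]^j$. There are at most $6V\,5^{j-1}$ such cycles. With $\lambda=10\sqrt{p(1-p)}<1$,

$$
P_{\rm fail}\le\frac{6V}{5}\,\frac{\lambda^L}{1-\lambda}.
$$

For $V$ polynomial in $L$, this vanishes whenever $p<(1-\sqrt{24/25})/2=0.01010\ldots$. For $\varepsilon_H=0$, Eq. (7) then holds for all $\varepsilon\le9.2\%$.

*Repeated gate.* Repeat the gate until one outcome leads by two. Phase flips preserve the parity, so the reports are independent noisy readings of one value. Each pair of runs ends the procedure with probability $p_m^2+(1-p_m)^2$. The mean number of runs and the final outcome error are therefore

$$
R=\frac{2}{p_m^2+(1-p_m)^2},\qquad p_m'=\frac{p_m^2}{p_m^2+(1-p_m)^2}.
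$$

The corresponding $\delta$ equals $p_m$. By Wald's identity, the mean number of phase flips is $Rp_Z$. Hence $p_{\rm eff}\le Rp_Z+2p_m$.

For $\varepsilon=9\%$, $\varepsilon_H=0$ and $q=0.1$, we have $h=0.14946$, $p_Z=0.012379$ and $p_m=0.001346$. These give $p_{\rm eff}<2.76\%$ and $R/h=13.4$ trials. A sufficiently large fixed cap on the number of trials preserves the inequality.

### S5. No protection against two losses

Set $\varepsilon_H=0$ and consider any spin-conserving drive of finite duration, starting in the ground manifold. For each spin value, the QD is a driven two-level system that emits a state $|\phi_s\rangle$.

Protection against two losses requires the Knill–Laflamme conditions [22]. In particular, $|\phi_\uparrow\rangle$ and $|\phi_\downarrow\rangle$ must agree on all normally ordered field correlators with at most two creation and two annihilation operators. We show that the two states then coincide. The argument is in the spirit of reconstructing matrix-product states from low-order correlators [23].

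Let $\rho(t)$ be the two-level density matrix and $\Lambda(t',t)$ its propagator. By the quantum regression theorem, the stated correlators include

$$
\mathrm{Tr}\,[O\,\Lambda(t',t)(B)],\qquad O\in\{1,\sigma,\sigma^\dagger,\sigma^\dagger\sigma\},\quad B\in\{\rho,\sigma\rho,\rho\sigma^\dagger,\sigma\rho\sigma^\dagger\},
$$

with $\rho=\rho(t)$. The four operators $O$ span all $2\times2$ matrices, so the correlators determine $\rho(t)$. If $\rho_{ee}(t)>0$, the four operators $B$ also span them, so $\Lambda(t',t)$ is determined too. If $\rho_{ee}(t)=0$, the field operator at time $t$ annihilates $|\phi_s\rangle$, and every normally ordered correlator involving that time vanishes.

Every other correlator is built from the determined $\rho$ and $\Lambda$ by the regression theorem. All normally ordered correlators thus agree for the two spin values. The photon number is stochastically bounded by a Poisson variable plus one, so these correlators determine the state. Hence $|\phi_\uparrow\rangle=|\phi_\downarrow\rangle$ up to a phase, and the light carries no information about the spin.
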